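\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newcommand{\Lop}{\mathcal L}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Exact laws for the chirality and the height of extreme events\\ in a forced semiconductor laser}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{We study analytically the extreme events of a multimode semiconductor laser with optical injection, which simulations have attributed to clockwise phase rotations meeting counterclockwise phase solitons. Using the full rate equations, we prove that every rise of the intensity above an explicit level $I_*$ up to a value $I$ requires a clockwise rotation of at least $(\alpha/2)\ln(I/I_*)$, where $\alpha$ is the linewidth enhancement factor. An exact sum rule ties the chirality of a travelling structure to its velocity. For a flat gain, clockwise solitons do not exist, and soliton complexes obey an intensity bound independent of their charge. Finally, the highest event that bounded initial fields can produce has exact order $d^{-1/2}$, where $d$ is the small diffusion coefficient that models the gain linewidth.}
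\vspace{0.8cm}

Rogue waves are rare peaks that stand far above their background and give the intensity distribution a heavy tail \cite{Onorato}. Following their observation in optical fibers \cite{Solli}, they were found in many dissipative systems. In lasers with an injected signal they have been traced to deterministic chaos in the single-mode case \cite{Bonatto,Zamora} and to vortex turbulence in the transverse plane \cite{Gibson}. Broad-area semiconductor devices have also been examined \cite{Rimoldi22}.

In a long cavity the organizing objects are phase solitons, which are $2\pi$ rotations of the field on a locked background. Gustave \textit{et al.} found only one sense of rotation to be stable \cite{G15,G16}, and observed complexes with multiple charge \cite{G17}. Walczak \textit{et al.} \cite{Walczak} then measured extreme events at collisions between such solitons and transient structures. From a simulation they concluded that the transient partner rotates clockwise and is responsible for the peak. Rimoldi \textit{et al.} \cite{Rimoldi17} likewise associated high peaks with charges of opposite sign (see also the review \cite{Review}). As far as we know, these conclusions rest on measurements and simulated examples. They leave open whether every event needs a clockwise rotation, how large that rotation must be, whether a clockwise structure can travel steadily, and how high an event can grow.

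In this letter we answer these questions for the model of Ref.~\cite{Walczak}. Several ingredients are classical. The combination of the phase with $\alpha$ times the logarithm of the amplitude underlies the transient chirp of diode lasers \cite{Koch} and appears in the theory of the single-mode injected laser \cite{Solari}. Its use with diffusion is inspired by convex invariant regions \cite{CCS}. A link between chirality and motion is known for Bloch walls \cite{Coullet}, and our lower bound on the height uses the bootstrap method of nonlinear instability theory \cite{Guo}.

The field $E=Re^{i\phi}$ and the carrier density $D$ live on a ring of unit length, and time is counted in roundtrips. With $I=|E|^2$, $\delta=\theta+\alpha$ and $\Lop=\partial_t+\partial_z-d\,\partial_z^2$, the equations of Ref.~\cite{Walczak} read
\begin{equation}
\Lop E=T\left[y-i\delta E+(1-i\alpha)(D-1)E\right],\qquad
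\partial_tD=b\left[\mu-D(1+I)\right].
\label{model}
\end{equation}
Here $y$ is the injected amplitude, $\theta$ the detuning, $T$ the loss, $\mu$ the pump and $b$ the carrier decay rate. The case $d=0$ is the flat-gain model of Ref.~\cite{G16}. We assume $\alpha,\delta,y,T>0$, $\mu>1$, $b\ge2T$ and $d\ge0$. Initial data are smooth with $0\le D\le\mu$. This range is preserved, so $|E|$ grows at most exponentially and solutions are global and smooth.

We write $x=z-t$ for the frame moving with the light. A snapshot is read in the order in which a detector receives it, that is towards decreasing $z$, and ``clockwise'' means that $\phi$ decreases. We use the comparison principle together with Kato's inequality: $\Lop F=cF+S$ implies $\Lop|F|\le(\Re c)|F|+|S|$ in the weak sense.

The homogeneous states satisfy $I=\mu/D-1$ and
\begin{equation}
y^2=(\mu/D-1)\left[(1-D)^2+(\theta+\alpha D)^2\right].
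\label{hss}
\end{equation}
Let $A$ be the locked state and $C$ the dark state, and put $\sigma=1-D_A$, $\omega=\theta+\alpha D_A$. Some results need one of the conditions
\begin{equation}
\text{(A)}\quad\alpha|\omega|<\sigma,\qquad\qquad
\text{(C)}\quad16\mu\sqrt{1+\alpha^2}\,I_C<D_C-1 .
\end{equation}
The \emph{reference parameters} are those of Ref.~\cite{Walczak}: $\alpha=3$, $T=0.3$, $b=10$, $\mu=2$, $\theta=-2.7$, $y=0.11$. For them, sign changes in Eq.~(\ref{hss}) give $0.9<D_A<0.901$ and $1.997<D_C<2$. Hence $I_A\simeq1.22$, and both conditions hold.

We first relate the height of an event to the rotation of the phase. For $\alpha\le\beta<\alpha+\delta/(\mu-1)$ define
\begin{equation}
R_\beta=\frac{y\sqrt{1+\beta^2}}{\delta-(\beta-\alpha)(\mu-1)},\qquad R_*=R_\alpha,\qquad I_*=R_*^2 .
\end{equation}

\begin{theorem}\label{rotation}
Let $d\ge0$ and $r\ge R_\beta$. Suppose that $|E|\le r$ on the whole ring at a time $t_0$, and that $|E(P)|>r$ at a later space-time point $P$. Then, for every $\epsilon_0>0$, there is a path running forward in time from a point where $|E|=r$ to $P$, on which $|E|\ge r$, and along which the field turns clockwise by a net angle
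\begin{equation}
\Phi\ge\beta\ln\frac{|E(P)|}{r}-\epsilon_0 .
\label{law}
\end{equation}
For $d=0$ the path is the light ray through $P$, and one may take $\epsilon_0=0$.
\end{theorem}

\begin{proof}
Away from the zeros of $E$, Eq.~(\ref{model}) gives
\begin{align}
\Lop R&=T\left[(D-1)R+y\cos\phi\right]-dR\phi_z^2,\nonumber\\
R\,\Lop\phi&=-T\left[(\theta+\alpha D)R+y\sin\phi\right]+2dR_z\phi_z .
\label{polar}
\end{align}
Let $u=Re^{\phi/\beta}$, which is defined locally up to a constant factor. The terms in $R_z\phi_z$ cancel in $\Lop u$, leaving
\begin{equation}
\frac{\Lop u}{u}=\frac{T}{\beta}\left[(\beta-\alpha)(D-1)-\delta+\frac{y}{R}(\beta\cos\phi-\sin\phi)\right]-d\left(1+\beta^{-2}\right)\phi_z^2 .
\label{key}
\end{equation}
Since $D\le\mu$, we have $\Lop u\le0$ wherever $R\ge R_\beta$.

We build the path backwards from $P$ with time step $h=(t_P-t_0)/N$. From a point $(z,t)$ where $R>r$, consider the two points $(z-h\pm\sqrt{2dh},\,t-h)$. By Taylor's formula, the mean of $u$ over them is
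\[
u-h\Lop u+o(h)\,u\ge(1-o(h))\,u .
\]
The error is uniform on the compact set where $R\ge r$ and $t_0\le t\le t_P$. We move in a straight line to the point with the larger $u$, continuing the phase along the way, and repeat. We stop at the first point $P'$ of this broken line where $R=r$, which is reached at time $t_0$ at the latest. The last, possibly incomplete, step changes $\ln u$ by $O(\sqrt h)$. Therefore $\ln u(P')\ge\ln u(P)-o(1)$ as $N\to\infty$. This is Eq.~(\ref{law}) with $\Phi=\phi(P')-\phi(P)$. For $d=0$ the path does not depend on $N$.
\end{proof}

No assumption was made on solitons, defects or turbulence elsewhere in the cavity. For the reference parameters $I_*\simeq1.34$, only 10\% above the locked intensity, and a peak of height $10I_*$ requires more than half a clockwise turn. Every coefficient $3\le\beta<3.3$ is allowed. We show at the end that for $d=0$ the law fails when $\beta>\alpha+\delta/(D_C-1)$, so the best coefficient lies between $3.3$ and $3.301$.

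For a flat gain there is also a converse. Consider a portion of a light ray of duration $\Delta t$ on which $R\ge R_*$. For $\beta=\alpha$ the bracket in Eq.~(\ref{key}) lies between $-2\delta$ and $0$. Integration gives
\begin{equation}
e^{2(\Phi-2T\delta\Delta t)/\alpha}\le\frac{I_{\rm final}}{I_{\rm initial}}\le e^{2\Phi/\alpha}.
\label{twosided}
\end{equation}
Thus, above $I_*$, a clockwise rotation faster than $2T\delta$ (here $0.18$ rad per roundtrip) forces the intensity to grow.

The same identity constrains the Argand diagram of a single roundtrip.

\begin{corollary}
Let $d\ge0$, and let $\Omega=\{x_1\le x\le x_2,\ t_0\le t\le t_1\}$ contain no zero of $E$, so that $\phi$ is continuous in $\Omega$. Suppose that $R\le R_*$ and $\phi\le\phi_0$, with $\phi_0\ge0$, on the initial side and on the two lateral sides. Put $\phi_1=\pi+\arctan\alpha$. Then either $\min_\Omega R\le R_*e^{(\phi_0-\phi_1)/\alpha}$, or
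\begin{equation}
\phi\le\phi_0-\alpha\ln(R/R_*)\quad\text{throughout }\Omega .
\label{snapshot}
\end{equation}
\end{corollary}

\begin{proof}
For $\beta=\alpha$, Eq.~(\ref{key}) gives
\begin{equation}
\Lop u\le T\left[yf(\phi)-\delta u/\alpha\right],\qquad f(\phi)=e^{\phi/\alpha}\left(\cos\phi-\alpha^{-1}\sin\phi\right).
\label{keyf}
\end{equation}
We have $f'=-(1+\alpha^{-2})e^{\phi/\alpha}\sin\phi$, $f(2\pi j)=e^{2\pi j/\alpha}$ and $f(\phi_1)=0$. Hence $f\le1$ for $\phi\le\phi_1$.

Inequality (\ref{snapshot}) means $u\le u_0=R_*e^{\phi_0/\alpha}$. If it fails, each level $u_1$ slightly above $u_0$ is reached for the first time at a point off the three sides, where $\Lop u\ge0$. Since $u_1>\alpha y/\delta$, this requires $f>1$. Thus $\phi>\phi_1$ and $R<u_1e^{-\phi_1/\alpha}$ at that point. Letting $u_1\to u_0$ gives the first alternative.
\end{proof}

Suppose that the three sides are close to the locked state, with $R\le R_*$ and $|\phi|\le\phi_0\ll1$. An event inside the window then has only two possible histories. In the first, the field has passed through a defect or a deep minimum, of about 5\% of $I_*$ or less when $\alpha=3$. In the second, the snapshot through the peak shows a clockwise arc in front of it and a counterclockwise arc behind it, each of at least $(\alpha/2)\ln(I/I_*)-2\phi_0$. The peak then lies at the junction of two rotations of opposite chirality.

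We now turn to the motion of the two kinds of structure. Call \emph{core} a point where the snapshot crosses the negative real axis with $\phi_z\neq0$. For $d=0$, Eq.~(\ref{polar}) shows that in any solution a core moves at the velocity
\begin{equation}
v_{\rm core}=-\frac{\phi_t}{\phi_z}=1+\frac{T(\theta+\alpha D)}{\phi_z}.
\end{equation}
Clockwise cores ($\phi_z>0$) and counterclockwise cores therefore drift in opposite directions in the light frame wherever $D>-\theta/\alpha$. For the reference parameters this threshold is $0.9$, just below $D_A$. This agrees with the counter-propagation seen before the collisions in Ref.~\cite{Walczak}.

For rigid structures there is a global law that includes diffusion. A travelling wave of velocity $v>0$ is a function of $\tau=t-z/v$ and solves
\begin{equation}
\varepsilon E'-\eta E''=y-i\delta E+(1-i\alpha)(D-1)E,\qquad D'=b\left[\mu-D(1+I)\right],
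\label{tw}
\end{equation}
with $\varepsilon=(1-1/v)/T$ and $\eta=d/(Tv^2)$. We consider nonconstant waves that are either periodic or \emph{solitons}. The latter approach $A$ exponentially, with their derivatives, as $\tau\to\pm\infty$; complexes are included. In both cases $\mu/(1+\sup I)\le D\le\mu$.

Let $S[E]=\frac12\int\Im(\bar EE')\,d\tau$ be the signed area enclosed in the Argand plane, integrals being taken over a period or over the line. We measure the chirality by
\begin{equation}
\chi=\delta\,S[E]+\alpha\eta\,S[E'] .
\end{equation}
It is negative when the orbit and its tangent vector both enclose their areas clockwise. For $d=0$ it has the sign of the area $S[E]$.

\begin{theorem}\label{sumrule}
For every $d\ge0$, each such wave satisfies
\begin{equation}
2\chi=\frac{1-v}{Tv}\int|E'|^2d\tau+\frac{1+\alpha^2}{2b}\int\frac{D'^2}{D}\,d\tau .
\label{sum}
\end{equation}
In particular, $v<1$ implies $\chi>0$, and $\chi<0$ implies $v>1$.
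\end{theorem}

\begin{proof}
Multiply the field equation by $(1+i\alpha)\bar E'$, integrate and take the real part. The injection term is a total derivative. Moreover $\int E\bar E'=-2iS[E]$ and $\int E''\bar E'=2iS[E']$. Hence
\[
\varepsilon\int|E'|^2+2\alpha\eta S[E']=-2\delta S[E]+\frac{1+\alpha^2}{2}\int(D-1)I' .
\]
The carrier equation gives $I=\mu/D-1-D'/(bD)$, so that $\int(D-1)I'=-\int D'I=\int D'^2/(bD)$.
\end{proof}

The last term of Eq.~(\ref{sum}) comes from the finite response time of the carriers, and it always favours the counterclockwise sense. This gives an exact form to the explanation proposed in Refs.~\cite{G15,G16}, where clockwise solitons were found numerically to be unstable. The next result excludes them, whether stable or not. For a soliton without zeros, let $Q=[\phi(+\infty)-\phi(-\infty)]/2\pi$ be its charge.

\begin{theorem}\label{selection}
Assume (A).
\begin{enumerate}
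\item[(i)] For $d=0$ there is no soliton with $v\ge1$. For sufficiently small $d>0$, any soliton with $v\ge1$ has $\max I\ge c\,d^{-1/2}$, where $c>0$ is independent of $d$ and $v$. All other solitons have $\chi>0$.
\item[(ii)] For $d=0$, every soliton obeys
\begin{equation}
|E|\le\max\left(R_*,\sqrt{\mu-1}\right)+2y/\delta .
\label{cap}
\end{equation}
\item[(iii)] Let $D_-\in(0,1)$ solve $(1-D)\sqrt{\mu/D-1}=y$, and put $\phi_2=\pi-\arctan\alpha$. If $d=0$ and
\begin{equation}
\alpha(1-D_-)<\delta\left(1+\frac{e^{\phi_2/\alpha}}{\sqrt{1+\alpha^2}}\right),
\label{condQ}
\end{equation}
then no soliton has $Q<0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $v\ge1$, so that $\varepsilon\ge0$ and $\eta\le d/T$. The constants below do not depend on $\varepsilon$ or $\eta$. With $E=E_A(1+w)$ and $D=D_A+\nu$,
\begin{align}
\varepsilon w'-\eta w''&=-(\sigma+i\omega)w+(1-i\alpha)\nu(1+w),\label{weq}\\
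\nu'&=-b(1+I_A)\nu-bI_A(D_A+\nu)\left(2\Re w+|w|^2\right).\label{nueq}
\end{align}
In the variables $w_1=\Re w$ and $w_2=\Im w+\alpha\Re w$, the linear part of the right side of Eq.~(\ref{weq}) has the components
\[
-(\sigma+\alpha\omega)w_1+\omega w_2+\nu,\qquad-(\sigma-\alpha\omega)w_2-(1+\alpha^2)\omega w_1 .
\]
Put $U=w_1^2+w_2^2/(1+\alpha^2)$, $K=2bI_AD_A$ and $J=\varepsilon U-\eta U'+\nu^2/K$. In $J'$ the cross terms $w_1w_2$ and $w_1\nu$ cancel, and the terms in $\eta w_j'^2$ are nonpositive. By (A) there are $r_0,c_0>0$ such that
\begin{equation}
J'\le-c_0(U+\nu^2)\quad\text{wherever }|w|,|\nu|\le r_0 .
\label{lyap}
\end{equation}
Since $J(\pm\infty)=0$, a soliton cannot stay in this neighbourhood for all $\tau$. If $\eta=0$ it cannot leave it either, because $J\ge0$ and Eq.~(\ref{lyap}) force $U=\nu=0$ up to the exit point. This settles $d=0$.

For $\eta>0$ we have $J\le0$ up to the first exit. Hence $\nu^2\le K\eta U'$, and $\int_{-\infty}^\tau\nu^2\le K\eta U(\tau)$. As $\nu'$ is bounded there,
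\begin{equation}
|\nu|=O(\eta^{1/3})\quad\text{up to the first exit.}
\label{small}
\end{equation}
Let $C_1=2\sqrt{1+\alpha^2}/\sigma$, and fix $0<r_1\le\sigma/2$ with $(C_1+1)r_1\le r_0$. While $|\nu|\le r_1$, Eq.~(\ref{weq}) gives
\[
\varepsilon|w|'-\eta|w|''\le-\tfrac{\sigma}{2}\left(|w|-C_1r_1\right).
\]
If this held for all $\tau$ we would have $|w|\le C_1r_1$, and the soliton would never exit. So $|\nu|$ reaches $r_1$ at a first point $\tau_1$. Put $M=\max(r_1,\sup|w|)$ and $k=\sqrt{\sigma/2\eta}$. Because $\varepsilon\ge0$, comparison yields
\[
|w|\le C_1r_1+Me^{-k(\tau_1-\tau)}\qquad(\tau\le\tau_1).
\]
There is thus no exit before $\tau_2=\tau_1-k^{-1}\ln(M/r_1)$, and Eq.~(\ref{small}) gives $|\nu(\tau_2)|\le r_1/2$ for small $d$. On $[\tau_2,\tau_1]$ we have $|w|\le(C_1+1)Me^{-k(\tau_1-\tau)}$, while $|\nu|'\le b\mu I_A(2|w|+|w|^2)$ by Eq.~(\ref{nueq}). Integration gives $r_1/2\le\text{const}\,(M+M^2)/k$. Since $k\ge\sqrt{\sigma T/2d}$, the bound on $\max I$ follows. The last assertion is Theorem~\ref{sumrule}.

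(ii) By (i), $\varepsilon<0$. Let a dot denote the derivative with respect to $s=\tau/\varepsilon$, and put $\kappa=-\varepsilon b>0$ and $E_0=-iy/\delta$. Then
\[
\dot E=-i\delta(E-E_0)+(1-i\alpha)(D-1)E,\qquad\dot D=\kappa\left[D(1+I)-\mu\right].
\]
The function $V=|E-E_0|^2$ satisfies $\dot V=2(D-1)B$, where
\[
B=R^2-\Re\left[(1-i\alpha)E\bar E_0\right]\ge R(R-R_*).
\]
Suppose that $V$ has its maximum at a point where $R>\max(R_*,\sqrt{\mu-1})$. Then $B>0$, so $D=1$ and $\ddot V=2\kappa(1+I-\mu)B>0$, which is impossible. If the supremum of $V$ is not attained, it is the value at $A$, where $R_A\le R_*$ by Eq.~(\ref{key}). In both cases $\sqrt V\le\max(R_*,\sqrt{\mu-1})+|E_0|$ everywhere, which gives Eq.~(\ref{cap}).

(iii) At a minimum of $D$ below $1$ we have $R^2=\mu/D-1$ and $\ddot D=\kappa D\dot I\ge0$. Thus $\dot R\ge0$, which implies $(1-D)R\le y$. The same inequality holds at $A$. Since $(1-D)\sqrt{\mu/D-1}$ decreases on $(0,1)$, we obtain $D\ge D_-$ everywhere.

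As $s\to-\infty$, take $\phi\to\phi_A\in(-\pi/2,\pi/2)$. Suppose that $\phi$ reaches $\phi_2$ at a first point. Until then $u=Re^{\phi/\alpha}$ obeys $\dot u=yf(\phi)-\delta u/\alpha\le y-\delta u/\alpha$, so $u\le\alpha y/\delta$. At that point,
\[
\dot\phi=-\delta+\alpha(1-D)-\frac yR\sin\phi_2\le-\delta+\alpha(1-D_-)-\frac{\delta\,e^{\phi_2/\alpha}}{\sqrt{1+\alpha^2}}<0,
\]
a contradiction. Hence the limit $\phi_A-2\pi Q$ of $\phi$ as $s\to+\infty$ is less than $\pi$, and $Q\ge0$.
\end{proof}

For the reference parameters $0.1\sqrt{11/9}>y$, so $D_->0.9$ and condition (\ref{condQ}) holds. Equation~(\ref{cap}) gives $I<3.6$. With a flat gain, a localized clockwise structure therefore cannot propagate rigidly, and no soliton complex, whatever its charge, reaches three times the locked intensity. Higher peaks on the locked background require a change of shape, such as occurs in a collision.

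It remains to determine how high the peaks can be. Fix $r>|E_C|$. Let $H(d)$ be the supremum of the intensity over all $t\ge0$ and all solutions that start with $|E|\le r$ and $0\le D\le\mu$.

\begin{theorem}\label{height}
Assume (C). There are constants $c_-,c_+>0$ such that, for all sufficiently small $d>0$,
\begin{equation}
c_-\,d^{-1/2}\le H(d)\le c_+\,d^{-1/2}.
\end{equation}
For the reference parameters with $d=10^{-6}$ and $r=R_*$, one has $H<100$.
\end{theorem}

\begin{proof}[Proof of the upper bound]
We work in the light frame and extend the solution periodically. There
\begin{align*}
I_t&=dI_{xx}-2d|E_x|^2+2T\left[(D-1)I+y\Re E\right],\\
D_t&=D_x+b\left[\mu-D-DI\right].
\end{align*}
Let $\psi=e^{-|x-x_0|/\ell}$ with $\ell=\sqrt{10d/T}$, and let $W=\int\psi\,(I+2TD/b)\,dx$. The terms in $DI$ cancel in $dW/dt$. The others are bounded by
\[
-d\psi'I_x-2d\psi|E_x|^2\le\frac{T}{20}\psi I,\qquad y|E|\le\frac{I}{40}+10y^2,\qquad-\int\psi'D\,dx\le\mu .
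\]
Using $b\ge2T$ and $\int\psi\,dx=2\ell$, we obtain
\begin{equation}
\frac{dW}{dt}\le\frac{19T}{10}(W_*-W),\qquad W_*=\frac{20}{19}\left[\frac\mu b+2\ell\left(\mu+10y^2\right)\right].
\label{energy}
\end{equation}
Initially $W\le2\ell(r^2+2T\mu/b)$, which is less than $W_*$ for small $d$. Hence $W\le W_*$ for all $t$ and $x_0$.

Next, $\Lop|E|\le\gamma|E|+Ty$ with $\gamma=T(\mu-1)$. We integrate this inequality over a time $1/4\gamma$. The corresponding heat kernel $G$ satisfies
\[
\int\frac{G(x-x_0)^2}{\psi(x)}\,dx\le\Theta\sqrt{\frac{\gamma}{2\pi d}},\qquad
\Theta=e^{\varsigma^2/2}\left(1+\varsigma\sqrt{2/\pi}\right),\quad\varsigma^2=\frac{1}{40(\mu-1)},
\]
because $G^2$ is $\sqrt{\gamma/2\pi d}$ times a normal density of variance $\varsigma^2\ell^2$. The Cauchy--Schwarz inequality then gives, for $t\ge1/4\gamma$,
\begin{equation}
|E|\le e^{1/4}\left(\Theta W_*\sqrt{\frac{\gamma}{2\pi d}}\right)^{1/2}+\frac{(e^{1/4}-1)\,y}{\mu-1}.
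\label{ceiling}
\end{equation}
At earlier times the same bound holds with $e^{1/4}r$ as its first term. In the numerical case of the theorem, $W(0)<0.02$, $0.2<W_*<0.237$, $\Theta<1.141$ and $\sqrt{\gamma/2\pi d}<219$, so that $|E|<10$.
\end{proof}

\begin{proof}[Proof of the lower bound]
We place on the dark state a weak seed that refocuses while it is amplified. Put $F=E-E_C$, $m=D-D_C$ and
\[
g=T(D_C-1),\qquad\beta_C=\alpha+\frac{\delta}{D_C-1},\qquad\lambda=g(1-i\beta_C),\qquad\Lambda=T\sqrt{1+\alpha^2}.
\]
At fixed $z$ we have $m_t=-b(1+I)m-bD_C(I-I_C)$. Starting from $m=0$,
\begin{align}
\Lop F&=\lambda F+T(1-i\alpha)\,m\,(E_C+F),\label{Feq}\\
|m(z,t)|&\le b\mu\int_0^te^{-b(t-t')}\left(2|E_C||F|+|F|^2\right)(z,t')\,dt' .\label{meq}
\end{align}
Choose a smooth function $a(k)\ge0$ of unit integral, supported in $k^2\le g/8$. The periodic function
\[
F_0=p_1\sum_{j\in\mathbb Z}\int a(k)\,e^{(\lambda-k^2)(t-t_1)}\,e^{ik(x-j)/\sqrt d}\,dk
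\]
solves $\Lop F_0=\lambda F_0$. Two integrations by parts in $k$ give, for $t\le t_1$,
\[
|F_0|\le C_0\,p(t)\rho(x),\qquad p=p_1e^{3g(t-t_1)/4},\qquad\rho=\sum_j\left[1+\frac{g(x-j)^2}{4d}\right]^{-1},
\]
where $C_0$ depends only on $a$ and $g$. For small $d$ we have $\rho\le2$, $d\rho''\le g\rho/2$ and $\int_0^1\rho\,dx=O(\sqrt d)$. Also $F_0=p_1(1+O(d))$ at $x=0$, $t=t_1$.

Set $q(t)=\sqrt d\,p(t)^2$. We choose $p_1$ so that $q(t_1)$ equals a small constant $q_1$, fixed below independently of $d$. We choose $t_1$ so that $p(0)=p_0=(r-|E_C|)/2C_0$; it is positive for small $d$. The initial condition $F=F_0$, $m=0$ then satisfies $|E|\le r$.

We claim that $|m|\le Mq$ up to time $t_1$, for a constant $M$ with $\Lambda Mq_1\le g/4$. As long as the claim holds, the remainder $F_1=F-F_0$ obeys
\[
\Lop|F_1|\le\tfrac54g|F_1|+\Lambda Mq\left(|E_C|+C_0p\rho\right),\qquad F_1|_{t=0}=0 .
\]
Since $\Lop q=\frac32gq$ and $\Lop(qp\rho)\ge\frac74g\,qp\rho$, comparison gives
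\begin{equation}
|F_1|\le\frac{\Lambda Mq}{g}\left(4|E_C|+2C_0p\rho\right).
\label{rem}
\end{equation}
In particular $|F|\le2C_0p\rho+4\Lambda Mq|E_C|/g$.

We insert this in Eq.~(\ref{meq}). The pulse crosses each point of the medium at unit speed, so $b\int_0^te^{-b(t-t')}\rho(z-t')\,dt'=O(\sqrt d)$. Using also $\rho^2\le2\rho$, $p\le p^2/p_0$ and the monotonicity of $p$, we find
\[
|m|\le C_2\,q+\frac{8\mu\Lambda I_C}{g}\left(1+\frac{4\Lambda Mq_1}{g}\right)Mq,
\]
with $C_2$ independent of $M$, $q_1$ and $d$. Condition (C) says that $8\mu\Lambda I_C/g<1/2$. Taking $M=4C_2$ and then $q_1$ small, we obtain $|m|\le\frac34Mq$. The claim follows by continuity.

For small $q_1$ and $d$, Eq.~(\ref{rem}) now gives $|E|\ge p_1/2$ at $x=0$, $t=t_1$. Hence $H(d)\ge q_1/(4\sqrt d)$.
\end{proof}

These events are extreme in the statistical sense. Repeating the derivation of Eq.~(\ref{energy}) with $\psi=1$ on the ring bounds the mean intensity $\langle I\rangle$ independently of $d$. Over the ring and any time interval, the variance is then at most $H\langle I\rangle=O(d^{-1/2})$. The peak just constructed thus exceeds the mean by at least a constant times $d^{-1/4}$ standard deviations. For small $d$ it passes the threshold of eight standard deviations used in Ref.~\cite{Walczak}, or any other fixed multiple. It grows on the dark state, where no phase soliton is present. A collision with a soliton is therefore not necessary for an extreme event, whereas a clockwise rotation is.

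The dark state also gives the optimality statement that followed Theorem~\ref{rotation}. Take $d=0$ and any $r>|E_C|$. Start from $m=0$ and a real nonnegative bump $F_{\rm in}$ of height $r-|E_C|$, supported in an interval of length $\zeta$. On a fixed time interval $[0,t_1]$ the field is bounded independently of $\zeta$. With $F_1=F-F_{\rm in}(x)e^{\lambda t}$, Eqs.~(\ref{Feq}) and (\ref{meq}) give
\[
\|F_1(t)\|_\infty\le\text{const}\int_0^t\|m\|_\infty\,dt',\qquad\|m(t)\|_\infty\le\text{const}\Big(\zeta+\sup_{t'\le t}\|F_1(t')\|_\infty\Big).
\]
By Gronwall's inequality, $F_1=O(\zeta)$. For small $\zeta$, the phase is then within $\pi/2$ of $-g\beta_Ct$ wherever $|E|\ge r$. Every path in that set has $\Phi\le g\beta_Ct_1+\pi$, while the peak amplitude is at least $(r-|E_C|)e^{gt_1}-r$. Taking $t_1$ large contradicts Eq.~(\ref{law}) for any $\beta>\beta_C$.

In conclusion, the association between clockwise rotations and extreme events in the forced semiconductor laser model is an exact quantitative law, valid for all solutions and for any gain linewidth. The slow carriers select the counterclockwise solitons through a sum rule, and for a flat gain the clockwise ones are absent. The largest possible event scales as $d^{-1/2}$, in proportion to the gain linewidth. These results concern the unidirectional model (\ref{model}), which Ref.~\cite{Walczak} uses to interpret a Fabry--Perot experiment. We have not evaluated how small $d$ must be in Theorem~\ref{selection}(i) and in the lower bound of Theorem~\ref{height}, so we do not assert those two statements at $d=10^{-6}$. The existence of the counterclockwise solitons, the recurrence of the collisions and the shape of the stationary intensity distribution still rest on experiments and simulations. Equation~(\ref{law}) could be tested where the signal is strongest, since it involves the phase only at points brighter than the locked background.

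\end{document}
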